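# Robust chaos in symmetric phase oscillator networks with three-body interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bick, Ashwin and Rodrigues observed numerically that four or five identical phase oscillators can be chaotic when they interact through the nonpairwise terms of the symmetric Hopf normal form. We prove that, for every $N\ge5$, these equations have a Lorenz attractor for an open set of parameters. Every trajectory in an open region of the full phase space has a positive Lyapunov exponent, and this survives all small perturbations of the phase difference equations. Sine coupling of pairs and triples is enough: neither phase lags nor four-body terms are needed. For $N=4$ we prove that Shilnikov homoclinic orbits and horseshoes occur.

> Identical oscillators that interact in pairs through odd coupling functions follow a gradient flow, so they cannot be chaotic. We show that sinusoidal three-body terms change this in every network of at least five oscillators. The chaos they produce is attracting and has no windows of periodic behavior. It arises at a state in which three oscillators have separated from a synchronized cluster.

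## I. Introduction

A fully symmetric network of $N$ weakly coupled oscillators near a Hopf bifurcation reduces, at leading order, to the Kuramoto–Sakaguchi equations. Ashwin and Rodrigues [1] computed the next order. Up to a term common to all oscillators, the phases obey

$$
\begin{aligned}
\dot\theta_j={}&\frac1N\sum_k g_2(\theta_k-\theta_j)+\frac1{N^2}\sum_{k,l}\big[g_3(\theta_k+\theta_l-2\theta_j)+g_4(2\theta_k-\theta_l-\theta_j)\big]\\
&+\frac1{N^3}\sum_{k,l,n}g_5(\theta_k+\theta_l-\theta_n-\theta_j),
\end{aligned}\tag{1}
$$

with $g_2(\phi)=\xi_1\cos(\phi+\chi_1)+\xi_2\cos(2\phi+\chi_2)$ and $g_n(\phi)=\xi_n\cos(\phi+\chi_n)$ for $n=3,4,5$. Bick, Ashwin and Rodrigues [2] computed positive Lyapunov exponents in (1) for $N=4$ and $N=5$, and asked about arbitrary $N\ge4$. Grines and Osipov [3] studied the heteroclinic structures behind this chaos for $N=4$. There is also numerical evidence of chaos in small networks with purely pairwise coupling [4–6].

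The closest rigorous result is due to Karatetskaia, Kazakov, Safonov and Turaev [7, 8]. They proved that four oscillators with pairwise coupling can have Lorenz attractors near the splay state. Their mechanism uses the $\mathbb Z_4$ symmetry of that state and requires a fourth harmonic in the coupling function. They obtain larger chaotic networks by weakly coupling groups of four, which gives up full permutation symmetry.

Our main result is that (1), which has only two harmonics, has an attracting and robustly chaotic Lorenz set for **every** $N\ge5$. This already happens for $g_5=0$ and odd $g_2,g_3,g_4$. As in [7, 8], we follow the method of [9] and rescale near a triple zero eigenvalue to obtain the Shimizu–Morioka system. Its Lorenz attractor was established with computer assistance in [10]. What is new here is a family of singular cluster states that exists for all $N\ge5$, has coefficients of the right sign, and is stable against splitting of the cluster. All our own calculations are exact.

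Section II fixes notation and states the main theorem. Section III constructs the singular states. Section IV proves the theorem, transfers it to oscillators with amplitudes, and treats $N=4$. Section V discusses what remains open.

## II. Nonpairwise Interaction and Robust Chaos

### A. Mean-field form

Let $W_n=\sum_je^{in\theta_j}$, and put $k_n=i\xi_ne^{i\chi_n}N^{-d_n}$ with $(d_1,\dots,d_5)=(1,1,2,2,3)$. Then (1) reads

$$
\begin{gathered}
\dot\theta_j=f(\theta_j),\qquad f(\vartheta)=\operatorname{Im}\big(H_1e^{-i\vartheta}+H_2e^{-2i\vartheta}\big),\\
H_1=k_1W_1+k_4W_2\overline W_1+k_5|W_1|^2W_1,\qquad H_2=k_2W_2+k_3W_1^2 .
\end{gathered}\tag{2}
$$

We write $f'$ for the derivative in $\vartheta$ at fixed $H_1,H_2$. The dynamics of interest are those of the phase differences, on $\mathbb T^{N-1}$.

The parameter $k$ ranges over $\mathbb C^5$. Real $k$ means sine coupling without phase lags. If $k$ is real and $k_3=k_4$, then (2) is the gradient flow of
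$$\tfrac12k_1|W_1|^2+\tfrac14k_2|W_2|^2+\tfrac12k_3\operatorname{Re}(W_1^2\overline W_2)+\tfrac14k_5|W_1|^4 .$$
So three-body terms are necessary for chaos without phase lags.

### B. Lorenz attractors

An open set $\mathcal D$ with compact closure is a *trapping region* for a flow $\varphi_t$ if some $\varphi_{t_0}$, $t_0>0$, maps $\overline{\mathcal D}$ into $\mathcal D$. Its maximal invariant set $\Lambda$ is asymptotically stable.

We call $\Lambda$ *singular hyperbolic* if its equilibria are hyperbolic and the tangent bundle over $\Lambda$ has a continuous invariant splitting $E^{ss}\oplus E^{cu}$ with $\dim E^{cu}=2$, such that
$$\|D\varphi_t|_{E^{ss}}\|,\qquad \|D\varphi_t|_{E^{ss}}\|\,\|(D\varphi_t|_{E^{cu}})^{-1}\|,\qquad |\det D\varphi_t|_{E^{cu}}|^{-1}$$
all decay exponentially, uniformly on $\Lambda$.

*Lorenz attractor* refers to the Afraimovich–Bykov–Shilnikov model [11], as formulated in [10, Sec. 1.2]. In that model $\Lambda$ is singular hyperbolic and has one equilibrium, a saddle. It contains a transitive set of positive topological entropy in which periodic orbits are dense.

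We use three known facts.

* **(P1)** A Lorenz attractor persists under $C^1$-small perturbations of the vector field [8, 11].
* **(P2)** Singular hyperbolicity of $\Lambda$ persists under $C^1$-small perturbations. It implies $\liminf_{t\to\infty}t^{-1}\log\|D\varphi_t(x)\|>0$ for every $x\in\mathcal D$. Both statements come from an invariant cone field near $\Lambda$ in which areas grow exponentially [10, 12].
* **(P3)** For a $C^2$ flow, a singular hyperbolic $\Lambda$ carries finitely many ergodic SRB measures whose basins cover Lebesgue almost all of $\mathcal D$ [13].

**Theorem 1** (Capiński, Turaev and Zgliczyński [10]). *For a nonempty open set of $(\alpha,\lambda)$, the Shimizu–Morioka system*
$$X'=Y,\qquad Y'=X-\lambda Y-XZ,\qquad Z'=-\alpha Z+X^2\tag{3}$$
*has a Lorenz attractor.*

Our main result is the following.

**Theorem 2.** *For every $N\ge5$ there is $k^*\in\mathbb R^5$ with $k_5^*=0$ for which the phase differences of (2) have a trapping region $\mathcal D\subset\mathbb T^{N-1}$, whose maximal invariant set $\Lambda$ has these properties.*

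*(a) $\Lambda$ lies in the three-dimensional invariant set $S=\{\theta_1=\dots=\theta_{N-3}\}$, and the flow on $S$ has a Lorenz attractor in $\mathcal D\cap S$.*

*(b) $\Lambda$ is singular hyperbolic in $\mathbb T^{N-1}$. In particular, every trajectory starting in $\mathcal D$ has a positive maximal Lyapunov exponent, and almost every one is generic for one of finitely many SRB measures.*

*Property (b) persists under every $C^1$-small smooth perturbation of the phase difference equations. Property (a) persists under those that respect the permutation symmetry. Hence both hold for all $k$ in a neighborhood of $k^*$ in $\mathbb C^5$. The set $\Lambda$ has $N(N-1)(N-2)$ disjoint images under permutations.*

## III. Dynamics of Cluster States without Phase Lags

In this section $k$ is real, $m=N-3$ is the size of the cluster, and $M=N-4\ge1$.

### A. Reduced equations

We introduce coordinates $(u,v,c)$ on $S$ by
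$$\theta_1=\dots=\theta_m=\gamma+u,\quad \theta_{m+1}=\gamma+\psi,\quad \theta_{m+2}=\gamma+\pi+v,\quad \theta_{m+3}=\gamma-\psi,$$
with $\psi\in(0,\pi)$ and $c=\cos\psi$. Measuring phases from $\gamma$, we have
$$W_1=me^{iu}-e^{iv}+2c,\qquad W_2=me^{2iu}+e^{2iv}+4c^2-2 .$$
Write $H_n=P_n+iQ_n$. Since $\dot\gamma=\frac12[f(\psi)+f(-\psi)]$, equation (2) becomes

$$
\begin{aligned}
\dot u&=Q_1(\cos u-c)-P_1\sin u+Q_2(\cos2u-2c^2+1)-P_2\sin2u,\\
\dot v&=-Q_1(\cos v+c)+P_1\sin v+Q_2(\cos2v-2c^2+1)-P_2\sin2v,\\
\dot c&=(1-c^2)(P_1+2cP_2).
\end{aligned}\tag{4}
$$

The map $(u,v)\mapsto(-u,-v)$ conjugates $W_n$, and hence $H_n$ because $k$ is real. It is therefore a symmetry of (4), so

$$
\binom{\dot u}{\dot v}=L(c)\binom uv+O_3,\qquad \dot c=(1-c^2)\big[F(c)+q_c(u,v)\big]+O_4 .\tag{5}
$$

Here $L(c)$ is a matrix, $q_c$ is a quadratic form, and $O_n$ denotes terms of order $n$ in $(u,v)$.

On the axis $u=v=0$ the sums $W_1$ and $W_2$ equal
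$$R=M+2c,\qquad T=M+4c^2 .$$
We work with $-\frac12<c<0$, where $R>0$. Define
$$G=k_1+k_4T+k_5R^2,\qquad p=k_2T+k_3R^2,\qquad h=k_4R+2ck_2 .$$
On the axis $P_1=RG$ and $P_2=p$, so $F=RG+2cp$. Differentiating in $c$ at fixed $k$ gives

$$
Rp'=4p-4M(1-2c)k_2,\qquad Rh'=2h+2Mk_2 .\tag{6}
$$

Near the axis write $W_1=\varrho e^{is}$ and $W_2=(\tau+id)e^{2is}$. Then

$$
H_1=\varrho e^{is}\big(k_1+k_4(\tau+id)+k_5\varrho^2\big),\qquad H_2=e^{2is}\big(k_2(\tau+id)+k_3\varrho^2\big).\tag{7}
$$

The functions $s$ and $d$ are odd in $(u,v)$. From now on these letters denote their linear parts,
$$s=(mu-v)/R,\qquad d=2(mu+v)-2Ts .$$
With $w=u-s$ and $\sigma=(1+c)s$ we have

$$
u=w+s,\qquad v=mw+(1-2c)s,\qquad d=4mw+4(1-2c)\sigma .\tag{8}
$$

To first order, (7) gives $Q_1=RGs+k_4Rd$ and $Q_2=2ps+k_2d$. Insert these in (4) and use $RG=F-2cp$. The result is $L=L_0+FL_1$, where $L_1$ is analytic and

$$
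L_0\binom uv=\begin{pmatrix}(1-c)\,[\,2p(\sigma-w)+(2k_2+h)d\,]\\[2pt] (1+c)\,[\,2p(\sigma-mw)+(2k_2-h)d\,]\end{pmatrix}.\tag{9}
$$

### B. A triple zero eigenvalue

Define two vectors by
$$e_1:\ (u,v)=\big(m+1-2c,\ 2m(1+c)\big),\qquad e_2:\ (w,\sigma)=\frac{(2c-1,\ m)}{2(1-c)} .$$
By (8) and (9), $d(e_2)=0$ and $L_0e_2=pe_1$. On $e_1$ the linear forms take the values

$$
w=\frac AR,\qquad s=\frac{m(M-4c)}R,\qquad d=\frac{4mB}R,\tag{10}
$$

where
$$A=M(1+4c)+4c(2-c),\qquad B=M(2-c)(1+2c)+4c(1+2c^2).$$

Both $A$ and $B$ increase strictly on $[-\frac12,0]$, and
$$B(-\tfrac12)=-3,\qquad B(-\tfrac14)=\tfrac98(M-1),\qquad A(-\tfrac14)=-\tfrac94,\qquad A(0)=M .$$
So $B$ has a unique zero $c_-\in(-\frac12,-\frac14]$, and $A$ has a unique zero $c_+\in(-\frac14,0)$. On $(c_-,c_+)$ we have $A<0<B$. There $d(e_1)\ne0$, so $e_1,e_2$ is a basis.

**Lemma 1.** *Fix $\alpha$ and $\lambda$. For $c_0\in(c_-,c_+)$ and $\varepsilon\in\mathbb R$ there is a unique $k(c_0,\varepsilon)\in\mathbb R^5$ such that, at $c=c_0$,*

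$$
p=1,\quad F=0,\quad (1-c^2)F'=-\varepsilon\alpha,\quad Le_1=-\varepsilon\lambda e_1+\varepsilon^2e_2,\quad Le_2=e_1 .\tag{11}
$$

*It is analytic in $(c_0,\varepsilon)$. Moreover, $k_5(c_0,0)$ is positive for $c_0$ near $c_-$ and negative for $c_0$ near $c_+$.*

*Proof.* If $p=1$ and $F=0$, then $L=L_0$ and $Le_2=e_1$. Because $d(e_1)\neq0$, (9) shows that $(k_2,h)\mapsto L_0e_1$ is an invertible affine map. Thus the condition on $Le_1$ determines $k_2$ and $h$, and with them $k_4$. The condition $p=1$ then determines $k_3$.

Next, $F'=2G+R(8ck_4+4k_5R)+2p+2cp'$. Substituting $RG=-2c$ and (6) gives

$$
2R^3k_5=-(M+4c)-4cRh+4cTk_2+\tfrac12RF' .\tag{12}
$$

This determines $k_5$, and $RG=-2c$ determines $k_1$. Each step is analytic.

Now let $\varepsilon=0$. Both brackets in (9) vanish on $e_1$. Their difference and sum give

$$
hd=-Mw,\qquad 2k_2d=(m+1)w-2\sigma ,\tag{13}
$$

with $w,\sigma,d$ evaluated on $e_1$.

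As $c_0\downarrow c_-$, we have $d\downarrow0$, while $w$ has a negative limit and $\sigma$ a positive one. Hence $h\to+\infty$ and $k_2\to-\infty$. Since $c<0$, (12) gives $k_5\to+\infty$.

As $c_0\uparrow c_+$, we have $w\to0$. By (8) and (13), $h\to0$ and $k_2\to-1/[4(1-2c)]$. The right side of (12) therefore tends to
$$-\frac{(1-c)(M+4c-4c^2)}{1-2c}=\frac{4mc(1-c)}{1-2c}<0 ,$$
where we used $A(c_+)=0$. ∎

### C. The quadratic coefficients

Take $k=k(c_0,0)$, so that $(0,0,c_0)$ is an equilibrium with a triple zero eigenvalue. Let $a$ be the $e_2$-component of $L'(c_0)e_1$, and let $b=(1-c_0^2)\,q_{c_0}(e_1)$. The sign of $ab$ decides whether we obtain (3).

**Lemma 2.** *At $c=c_0$ we have $h=-MA/(4mB)>0$, and*

$$
a=-\frac{16mN(1-c)(1+c)^2h}{R^2}<0,\qquad b=\frac{mM(1-c^2)A^2}{2R^2}\big[1+4(1-c)h\big]>0 .\tag{14}
$$

*Proof.* The value of $h$ follows from (10) and (13).

*The coefficient $a$.* In the basis $e_1,e_2$ we have $L(c_0)=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, so $a=-(\det L)'(c_0)$. Since $F(c_0)=F'(c_0)=0$, we may replace $L$ by $L_0$.

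As functions of $(w,\sigma)$, the two brackets in (9) have Jacobian determinant $4p\Phi$, where
$$\Phi=Mp+4M(1-2c)k_2+2\Gamma h,\qquad \Gamma=M(3-2c)+4(1-c).$$
The map $(u,v)\mapsto(w,\sigma)$ has determinant $-(1+c)/R$. Therefore
$$\det L_0=-4p(1-c)(1+c)^2\,\Phi/R ,$$
and in particular $\Phi(c_0)=0$. By (6),
$$
\begin{aligned}
R\Phi'&=4Mp+4Mk_2\big[\Gamma-2R-M(1-2c)\big]+4\big[\Gamma-(M+2)R\big]h\\
&=4\Phi-4\big[\Gamma+(M+2)R\big]h .
\end{aligned}
$$
The last bracket equals $(M+1)(M+4)=mN$. Thus $\Phi'(c_0)=-4mNh/R$, which gives the formula for $a$.

*The coefficient $b$.* Set
$$\mathcal F(\varrho,\tau)=\varrho(k_1+k_4\tau+k_5\varrho^2)+2c(k_2\tau+k_3\varrho^2).$$
Expanding (7), with $p=1$ and $RG=-2c$, gives
$$P_1+2cP_2=\mathcal F(\varrho,\tau)-3cs^2-(h+2ck_2)sd+O_4 .$$
At $(\varrho,\tau)=(R,T)$ we have $\mathcal F_\tau=h$. The equation $0=F'=2\mathcal F_\varrho+8c\mathcal F_\tau+2$ then gives $\mathcal F_\varrho=-1-4ch$.

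By (8), $v-s=mw-2cs$. Hence the quadratic parts of $\varrho$ and $\tau$ are
$$
\begin{aligned}
\varrho_2&=-\tfrac12\big[mw^2-(mw-2cs)^2+2cs^2\big],\\
\tau_2&=-2\big[mw^2+(mw-2cs)^2+(4c^2-2)s^2\big],
\end{aligned}
$$
and
$$q=-\varrho_2+h(\tau_2-4c\varrho_2)-3cs^2-s(hd+2ck_2d).$$
On $e_1$ we eliminate $hd$ and $k_2d$ by (13), and obtain
$$q=-\tfrac12mMw^2+Mw\sigma+h\big[-2m(m+1+cM)w^2+8cmw\sigma+4(1-2c)\sigma^2\big].$$
Equations (8) and (13) also give $4(1-2c)h\sigma=-(M+4mh)w$. Applying this identity twice removes $\sigma$ and leaves
$$q=\tfrac12mMw^2+2mM(1-c)hw^2 .$$
Together with (10), this is the formula for $b$. ∎

For example, $N=5$ and $c_0=-\frac16$ give $k(c_0,0)=(\frac38,-\frac34,\frac{33}8,-\frac3{32},\frac{33}{64})$, with $a=-\frac{875}{16}$ and $q_{c_0}(e_1)=\frac{125}{24}$.

## IV. Chaos in Networks with Three-Body Coupling

### A. Lorenz attractors for $N\ge5$ oscillators

*Proof of Theorem 2.* Fix $(\alpha,\lambda)$ as in Theorem 1. By Lemma 1 there is a compact interval $I\subset(c_-,c_+)$ such that $k_5(\cdot,0)$ has opposite signs at its endpoints. All estimates below are uniform in $c_0\in I$.

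*Step 1: rescaling.* Take $k=k(c_0,\varepsilon)$ with $\varepsilon>0$, and write $(u,v)=xe_1+ye_2$ and $z=c-c_0$. With $\ell=|x|+|y|$, equations (5) and (11) give
$$
\begin{aligned}
\dot x&=-\varepsilon\lambda x+y+O(|z|\ell+\ell^3),\\
\dot y&=\varepsilon^2x+axz+O\big((\varepsilon+|z|)|xz|+|yz|+\ell^3\big),\\
\dot z&=-\varepsilon\alpha z+bx^2+O\big(z^2+(\varepsilon+|z|)x^2+|y|\ell+\ell^4\big),
\end{aligned}
$$
with analytic remainders. Lemma 2 allows us to set
$$x=\frac{\varepsilon^{3/2}X}{\sqrt{|a|b}},\qquad y=\frac{\varepsilon^{5/2}(Y+\lambda X)}{\sqrt{|a|b}},\qquad z=\frac{\varepsilon^2Z}{|a|} .$$

The displayed terms in the three equations have orders $\varepsilon^{5/2}$, $\varepsilon^{7/2}$ and $\varepsilon^3$. Each remainder is smaller by at least a factor $\varepsilon$. Since $a<0$, the system in the time $\varepsilon t$ is (3) plus an error that is $O(\varepsilon)$ in $C^1$ on bounded sets.

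By Theorem 1 and (P1), for all small $\varepsilon$ and all $c_0\in I$ the flow on $S$ has a Lorenz attractor. Denote its trapping region by $\mathcal D_S$ and the maximal invariant set by $\Lambda$.

*Step 2: removing the four-body term.* For small $\varepsilon$, the function $k_5(\cdot,\varepsilon)$ still changes sign on $I$. Choose a zero $c_0\in I$ and put $k^*=k(c_0,\varepsilon)$.

*Step 3: stability of the cluster.* At $(u,v,c)=(0,0,c_0)$ the cluster sits at $\vartheta=0$, and
$$f'(0)=-P_1-2P_2=-2(1-c_0)<-2 .$$
The forward orbit of $\overline{\mathcal D_S}$ is bounded in $(X,Y,Z)$, so it shrinks to this point as $\varepsilon\to0$. For small $\varepsilon$ it therefore has a neighborhood in $\mathbb T^{N-1}$ in which $f'\le-1$ on the arc occupied by $\theta_1,\dots,\theta_m$.

Now $\dot\theta_j-\dot\theta_l=f(\theta_j)-f(\theta_l)$. So in this neighborhood the width $\Delta=\max_{j,l\le m}|\theta_j-\theta_l|$ satisfies $\Delta(t)\le e^{-t}\Delta(0)$.

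Extend $(u,v,c)$ off $S$ by using the mean phase of the cluster. By continuity of the flow, $\mathcal D=\mathcal D_S\times\{\Delta<\Delta_0\}$ is a trapping region for small $\Delta_0$. Its maximal invariant set has $\Delta=0$, so it equals $\Lambda$. This proves (a).

*Step 4: singular hyperbolicity.* Let $E^\perp$ be the space of tangent vectors that are supported on the cluster and have zero sum. It is complementary to $TS$. At points of $S$ these vectors annihilate the differentials of $W_1$ and $W_2$. Hence $E^\perp$ is invariant, and the variational equation on it is $\dot\zeta=f'(\theta_1)\zeta$. This gives $\|D\varphi_t|_{E^\perp}\|\le e^{-t}$ on $\Lambda$.

In the coordinates $(X,Y,Z)$ and the original time, the Jacobian on $S$ has norm at most $C\varepsilon$ on $\Lambda$, with $C$ independent of $\varepsilon$. In the corresponding norm,
$$\|(D\varphi_t|_{E^{cu}})^{-1}\|\le e^{C\varepsilon t}.$$
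For $C\varepsilon<1$, the splitting $(E^{ss}\oplus E^\perp)\oplus E^{cu}$ thus makes $\Lambda$ singular hyperbolic in $\mathbb T^{N-1}$. The rest of (b), and its persistence, follow from (P2) and (P3).

*Step 5: symmetry.* Consider a $C^1$-small perturbation that commutes with permutations. Its contribution to $\dot\theta_j-\dot\theta_l$ vanishes when $\theta_j=\theta_l$, so it is bounded by a small multiple of $|\theta_j-\theta_l|$. Thus $S$ stays invariant and $\Delta$ still decays exponentially. By (P1), property (a) persists.

Finally, every point of $\Lambda$ has one cluster of size $m\ge2$, followed by three single oscillators in a fixed cyclic order. The $N(N-1)(N-2)$ choices of this ordered triple give disjoint images of $\Lambda$. ∎

### B. Oscillators near a Hopf bifurcation

Because the attractor is robust, it also occurs in networks with amplitudes, with no restriction on the time interval. Let $Z_n=\sum_lz_l^n$, and consider on $\mathbb C^N$ the cubic system

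$$
\dot z_j=(\mu+i\omega-|z_j|^2)z_j+\eta\big[\mu k_1^*Z_1+k_4^*Z_2\overline Z_1+(k_2^*Z_2+k_3^*Z_1^2)\bar z_j\big].\tag{15}
$$

**Corollary 3.** *For each $N\ge5$ there is $\eta_0>0$ with the following property. For all $\mu>0$, $\omega\in\mathbb R$ and $0<\eta<\eta_0$, system (15) has an attracting invariant $N$-torus on which the phase differences satisfy (a) and (b).*

*Proof.* Put $z_j=\sqrt\mu\,r_je^{i(\omega t+\theta_j)}$ and use the time $\mu t$. This removes $\mu$ and $\omega$, and gives
$$\dot r_j=r_j(1-r_j^2)+O(\eta),\qquad \dot\theta_j=\eta\big[f(\theta_j)+O(\max_l|r_l-1|)\big].$$
For $\eta=0$ the torus $r_j\equiv1$ is normally attracting and consists of equilibria. By Fenichel's theorem [14] it persists as a $C^2$ graph that tends to $r_j\equiv1$ in $C^2$ as $\eta\to0$. By uniqueness, the graph is invariant under permutations and common phase shifts.

The vector field on the graph, divided by $\eta$, is therefore a symmetric $C^1$-small perturbation of (2). Theorem 2 applies. ∎

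### C. Horseshoes for $N=4$ oscillators

For $N=4$ we have $M=0$, and both coefficients in (14) vanish. We use phase lags and a different singularity instead.

Consider a three-parameter unfolding of an equilibrium in $\mathbb R^3$ whose linear part is a single nilpotent Jordan block. It is *generic* if it can be written as

$$
\dddot x=\nu_1+\nu_2\dot x+\nu_3\ddot x+x^2+b_1x\dot x+b_2x\ddot x+\cdots,\tag{16}
$$

where $(\nu_1,\nu_2,\nu_3)$ are local coordinates on parameter space and $b_1\ne0$. The dots stand for quadratic terms in $(\dot x,\ddot x)$ and terms of higher order.

Ibáñez and Rodríguez [15] proved that a generic unfolding has Shilnikov homoclinic orbits at parameters arbitrarily close to the singular value; see also [16]. Such orbits are accompanied by hyperbolic horseshoes [17].

**Proposition 4.** *For $N=4$, system (2) has a Shilnikov homoclinic orbit for some $k$ with $k_5=0$. Consequently it has horseshoes for an open set of $k\in\mathbb C^5$.*

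*Proof.* Rotate the phases so that $\prod_je^{i\theta_j}=1$. Then $z_j=e^{i\theta_j}$ are the roots of $z^4-Ez^3+\rho z^2-\bar Ez+1$, with $\rho$ real. Where the roots are distinct, $(E,\rho)$ are local coordinates, and $W_1=E$, $W_2=E^2-2\rho$.

Put $U=H_1+H_2\bar E$ and $P=\operatorname{Re}H_2$. The quartic gives $\operatorname{Re}z_j^2=\operatorname{Re}(Ez_j)-\rho/2$. Hence, up to a common term,
$$\dot\theta_j=\operatorname{Im}(U\bar z_j)+P\operatorname{Im}(Ez_j-z_j^2).$$
Subtract the mean velocity and apply Newton's identities. With $r=|E|^2$, this yields

$$
\begin{aligned}
\dot E&=U(2-r/8)-\bar U(3E^2/8-\rho)-P(3\bar E-E\rho/2),\\
\dot\rho&=\operatorname{Re}\big[\bar U(3\bar E-E\rho/2)\big]-P(4-\rho^2+2r).
\end{aligned}\tag{17}
$$

For real parameters $(\nu,\delta,\kappa)$ let $\beta=\frac12(1+\kappa)-\delta+i$, and choose
$$k_1=(i\nu-1)\beta,\quad k_4=\beta+\delta,\quad k_2=-k_4-\tfrac i2\beta,\quad k_3=-\delta-k_2,\quad k_5=0 .$$
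Writing $E=\sqrt r\,e^{i(\pi/4+\phi)}$, we find $U=\beta E(G_1+iG_3)$ and $P=G_2$, where
$$G_1=r-1+\rho\cos2\phi,\qquad G_2=\delta r\sin2\phi+\kappa\rho,\qquad G_3=\nu-\rho\sin2\phi .$$
So (17) has the form $\sum_nG_nV_n$ for three vector fields $V_n$.

At $(r,\phi,\rho)=(1,0,0)$ the phases are $\frac\pi4+(0,\frac\pi3,\pi,-\frac\pi3)$. There, with $U=(U_1+iU_2)E$, equations (17) read
$$(\dot r,\dot\phi,\dot\rho)=\big(3U_1,\ \tfrac94U_2+3P,\ -3U_2-6P\big).$$
Thus the $V_n$ form a frame near this point. At any nearby equilibrium, the Jacobian in this frame is $J=(\mathrm dG_n(V_l))_{n,l}$.

For $\nu=0$ the point $(1,0,0)$ is an equilibrium, and the third row of $J$ vanishes. The upper left $2\times2$ block has trace and determinant
$$3\delta-\tfrac92\kappa-\tfrac32,\qquad 9(\kappa-1-2\delta)(\delta-\kappa)+27\delta-18\kappa .$$
Both vanish at $(\delta,\kappa)=(2,1)$, where their gradients $(3,-\frac92)$ and $(-27,27)$ are independent.

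Now fix $(\delta,\kappa)=(2,1)$ and let $\nu$ vary. The equilibria form a curve with
$$r=1+4\phi+O(\phi^2),\qquad \rho=-4\phi+O(\phi^2),\qquad \nu=-8\phi^2+O(\phi^3).$$
Along it, (17) gives, in the coordinates $(r,\phi,\rho)$,
$$
\begin{gathered}
V_1=(-3,\ \tfrac94-3\phi,\ -3-8\phi)+O(\phi^2),\qquad V_2=(8\phi,\ 3,\ -6-8\phi)+O(\phi^2),\\
V_3=(-3,\ -\tfrac94,\ 3)+O(\phi).
\end{gathered}
$$
Hence
$$
J=\begin{pmatrix}-6-8\phi&-6&O(\phi)\\ 6+4\phi&6+40\phi&-6+O(\phi)\\ 24\phi&36\phi&-24\phi\end{pmatrix}+O(\phi^2).
$$
At $\phi=0$ this matrix is nilpotent of rank two. Its characteristic polynomial is
$$\zeta^3-8\phi\zeta^2-48\phi\zeta+432\phi+O(\phi^2).$$

At an equilibrium $x$ of (16), the characteristic polynomial is $\zeta^3-(\nu_3+b_2x)\zeta^2-(\nu_2+b_1x)\zeta-2x$ to first order. Along our curve the parameters change only by $O(\phi^2)$. Comparing the two polynomials shows that the $x^2$ term is present and that $b_1\ne0$.

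The $\nu$-derivative of the vector field is $V_3$, which is not in the range of the Jacobian at $\phi=0$. So $\partial\nu_1/\partial\nu\neq0$. On $\nu=0$ we have $\nu_1=0$, and $(\nu_3,-\nu_2)$ are the trace and determinant computed above. Thus $(\nu_1,\nu_2,\nu_3)$ are local coordinates, and the unfolding is generic.

The result now follows from [15, 17] and the persistence of horseshoes. ∎

## V. Discussion

Theorem 2 proves that (1) has attracting chaos for $N=5$, as the computations of [2] indicated, and extends this to all larger networks. The chaos is robust: near $k^*$ there are no stable periodic orbits in the trapping region, even if frequencies are slightly detuned or coupling weights slightly unequal. Without phase lags, three is exactly the smallest interaction order that permits chaos.

Together with Proposition 4, the theorem shows that (1) can be chaotic precisely when $N\ge4$, since for $N\le3$ the phase differences reduce to planar dynamics [2].

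The results have three limitations.

* The coupling functions depend on $N$, and we give no lower bound on the size of the open parameter set. We do not show that one choice in (1) works for all $N$ at once.
* For $N=4$ we prove the existence of chaotic invariant sets, not attractors. Whether (1) has a Lorenz attractor for $N=4$ remains open.
* As in the examples of [2], the first pairwise harmonic does not dominate the other terms. In (15) this corresponds to linear coupling of order $\mu$. Corollary 3 does not cover linear coupling that stays of order one as $\mu\to0$.
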